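\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}

\title{On intermediate growth in pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of words of length $n$ that avoid a given pattern.
In the cases determined so far, this number grows polynomially or exponentially, and intermediate growth has been found only after allowing reversals in the pattern.
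We show that the dichotomy fails for ordinary patterns: the number of binary words of length $n$ that avoid $ABACADABCA$ is $n^{\Theta(\log n)}$.
It also fails for formulas, even if one counts only factors of uniformly recurrent words.
In that setting we obtain, for every $\varepsilon>0$, growth that is subexponential but at least $\exp(n^{1-\varepsilon})$.
Further, we give patterns of intermediate growth over three and four letters.
The constructions adapt the mechanism by which non-primitive random substitutions produce subshifts of intermediate complexity.
\end{abstract}

\maketitle

\section{Introduction}

Pattern avoidance is one of the oldest subjects in combinatorics on words \cite[Chapter~3]{lothaire}.
A \emph{pattern} is a word made of variables, and a word \emph{avoids} it if none of its factors arises by replacing each variable with a non-empty word.
Once a pattern $\pi$ is known to be avoidable over some alphabet, the basic quantitative problem is to estimate the number $c_\pi(n)$ of words of length $n$ that avoid it; see \cite{shur} for a survey.
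The infinite avoiding words form a subshift, whose topological entropy is the exponential growth rate of $c_\pi$.

Two kinds of growth have been observed.
Exponential growth is the usual one, and holds for instance for ternary square-free words and binary cube-free words \cite{brandenburg}.
In 1989, Baker, McNulty and Taylor \cite{bmt} found a pattern whose growth over four letters is polynomial.
Later classifications produced nothing between these extremes.
Merca\c{s}, Ochem, Samsonov and Shur \cite{moss} treated all two-variable patterns in binary cube-free words, and Ochem and Rosenfeld \cite{or-binary} sorted all avoidable two-variable formulas into a polynomial and an exponential class.
The known examples of intermediate growth are due to Currie and Rampersad, who counted the binary words that avoid $xxx^R$ \cite{cr1} and $xx^Rx$ \cite{cr2}, where $x^R$ is the mirror image of $x$.
Reversal changes the problem considerably: both of these expressions are avoided by $010101\cdots$, whereas a periodic word avoids no pattern.
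Whether an avoidable pattern must have polynomial or exponential growth has, to our knowledge, remained open.

We answer this question in the negative.
In Theorem~\ref{THM:quasi}, we show that $\log c_q(n)=\Theta((\log n)^2)$ for the pattern $q=ABACADABCA$ over two letters.
This pattern was studied by Ochem and Rosenfeld \cite{or-ternary}, who described the recurrent words that avoid it and found that they have only polynomially many factors.

The additional words are produced by an idea from the theory of random substitutions, in which a letter may have several images.
Mitchell \cite[Section~5]{mitchell} showed that if the letters at which a choice is made have frequency zero, then the entropy vanishes, while the choices made at successive levels of inflation can still give super-polynomial complexity.
His lower bounds come from counting realisations of inflation words, and his upper bounds from decomposing legal words into inflation words.
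Our task is to find a pattern that imposes this behaviour.
We prove that $q$ permits one distorted block, in a freely chosen position, at each step of an inflation, and that it permits only boundedly many.
Distorted blocks in substitutive words were used in \cite{moss} to prove exponential lower bounds, but there they can be inserted with positive frequency.

Theorem~\ref{THM:quasi} relies on non-recurrent words and on the isolated variable $D$, so one might hope to rescue the dichotomy by passing to formulas or to recurrent words.
In Theorem~\ref{THM:recurrent}, we rule this out.
For every $\varepsilon>0$, we give a formula of subexponential growth over two letters such that at least $\exp(n^{1-\varepsilon})$ words of length $n$ appear in uniformly recurrent words that avoid it.
This exceeds the rates $n^{\Theta(\log n)}$ and $\exp(\Theta(\sqrt n))$ obtained with reversal in \cite{cr1,cr2}.
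Finally, in Theorem~\ref{THM:alphabets}, we show that every alphabet that admits an avoidable pattern of subexponential growth also admits one of intermediate growth.
This covers alphabets of three and four letters.
None of our proofs for the binary alphabet requires a computer.

\section{Pattern-avoiding subshifts}\label{S:prelim}

\subsection{Notation}

Words are over $\{0,1\}$ unless another alphabet is specified.
We write $|u|$ for the length of a word $u$ and $\#B$ for the cardinality of a set $B$.
A \emph{factor} is a block of consecutive letters, and the \emph{complement} of a word is obtained by exchanging $0$ and $1$.
A \emph{cube of period $d$} is a word $uuu$ with $|u|=d\geq1$.
A bi-infinite word is \emph{recurrent} if each of its factors appears infinitely often in both directions, and \emph{uniformly recurrent} if each appears with bounded gaps.
For a subshift $X$, we let $\mc L(X)$ be the set of factors of its elements and $p_X(n)$ the number of these that have length $n$.
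We define $p_x(n)$ for a single bi-infinite word $x$ in the same way.
A function $g$ is \emph{subexponential} if $g(n)\leq\exp(o(n))$, and has \emph{intermediate growth} if, in addition, $\log g(n)/\log n\to\infty$.

\subsection{Patterns, formulas and their subshifts}

\begin{definition}
A \emph{pattern} $\pi$ is a non-empty finite word whose letters are called \emph{variables}.
An \emph{instance} of $\pi$ is its image under a morphism that sends every variable to a non-empty word.
A word \emph{avoids} $\pi$ if none of its factors is an instance of $\pi$.
\end{definition}

\begin{definition}
A \emph{formula} $\psi=f_1.f_2.\,\cdots.f_k$ is a finite list of patterns, called \emph{fragments}.
It \emph{occurs} in a word $w$ if a single non-erasing morphism sends every fragment to a factor of $w$; otherwise, $w$ \emph{avoids} $\psi$.
The \emph{associated pattern} is $f_1Z_1f_2\cdots Z_{k-1}f_k$, where the $Z_i$ are new variables.
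\end{definition}

A word that avoids a formula also avoids the associated pattern, and for recurrent words the converse holds.
For a pattern or formula $\pi$, we let $X_\pi$ be the subshift of bi-infinite words that avoid $\pi$, and $c_\pi(n)$ the number of words of length $n$ that avoid $\pi$.
We let $u_\pi(n)$ be the number of words of length $n$ that appear in some uniformly recurrent element of $X_\pi$.
Thus $u_\pi\leq p_{X_\pi}\leq c_\pi$, and the first two of these functions are non-decreasing.

\begin{example}
Throughout, we write
\begin{equation*}
\varphi=ABACA.ABCA \qquad\text{and}\qquad q=ABACADABCA,
\end{equation*}
so $q$ is the pattern associated with $\varphi$.
The formula $\varphi$ occurs in $011000$, via $(A,B,C)=(0,11,0)$, but this word avoids $q$.
\end{example}

The following standard argument reduces subexponential growth to a property of recurrent words.

\begin{lemma}\label{LEM:entropy}
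Let $\pi$ be a pattern and fix an alphabet of $k$ letters.
If $p_x$ is subexponential for every recurrent $x\in X_\pi$, then $c_\pi$ is subexponential.
\end{lemma}

\begin{proof}
Suppose that $X_\pi$ has positive topological entropy.
By the variational principle \cite[Chapter~8]{walters}, it carries an ergodic measure of positive entropy.
Almost every point $x$ is recurrent and has dense orbit in the support of this measure, so $p_x$ grows exponentially, a contradiction.
Hence $p_{X_\pi}$ is subexponential.
By compactness, for each $\ell$ there is a $K$ such that, in any word avoiding $\pi$, the factors of length $\ell$ at distance at least $K$ from both ends belong to $\mc L(X_\pi)$.
It follows that $c_\pi(n)\leq k^{2K+\ell}p_{X_\pi}(\ell)^{n/\ell}$ for large $n$.
Letting $n\to\infty$ and then $\ell\to\infty$ gives the result.
\end{proof}

\begin{lemma}\label{LEM:doubles}
If a one-sided infinite binary word omits $11$, or omits $00$, then some cube appears in it infinitely often.
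\end{lemma}

\begin{proof}
By symmetry, we may consider a right-infinite word that omits $11$.
If the conclusion fails, then some tail contains none of the cubes of $0$, $10$, $010$ and $01001$.
This tail is eventually a concatenation of the blocks $01$ and $001$.
Together with the neighbouring letters, two consecutive blocks $01$ give $(10)^3$ and two consecutive blocks $001$ give $(010)^3$.
So the blocks alternate, which gives $(01001)^3$.
\end{proof}

\subsection{Two substitutions}\label{SS:subst}

Let $\sigma$ and $\tau$ be the substitutions given by $\sigma(a)=a01$ and $\tau(a)=a10$ for $a\in\{0,1\}$.
The $\tau$-images are the complements of the $\sigma$-images.
A $\sigma$-image contains none of the words
\begin{equation}\label{EQ:forbidden}
000,\qquad 111,\qquad 0101,\qquad 1100.
\end{equation}
Conversely, in a word with no factor in \eqref{EQ:forbidden}, any three letters that follow $01$ must be $001$ or $101$.
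Hence, after its first $01$, such a word is a $\sigma$-image followed by at most two letters.

For $v=v_1\cdots v_n$, we set
\begin{equation*}
\rho(v)=01\,\sigma(v)=01\,v_1\,01\,v_2\cdots01\,v_n\,01.
\end{equation*}
We say that the letters $v_i$ have \emph{phase} $0$, and that the two letters of each displayed $01$ have phases $1$ and $2$.
The words $00$, $01$ and $11$ can start only in phase $0$, $1$ and $2$, respectively.
Therefore, all occurrences of a given non-empty word start in the same phase, unless that word is $0$, $1$ or $10$.
We call the non-empty words other than these three \emph{rigid}.
The next lemma is a version for patterns of an argument in \cite{or-ternary}.

\begin{lemma}\label{LEM:rho}
If $v$ avoids $q$, then $\rho(v)$ avoids $q$.
\end{lemma}

\begin{proof}
Suppose that $abaca\,d\,abca$ is a factor of $\rho(v)$, with $a,b,c,d$ non-empty.
If $a$ is rigid, then $|ab|$, $|ac|$, $|ad|$ and $|abc|$ are divisible by $3$, and hence so are $|a|$, $|b|$, $|c|$ and $|d|$.
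Keeping only the letters of phase $0$ then gives an instance of $q$ in $v$, a contradiction.

So $a$ is not rigid, and $|a|\in\{1,2\}$.
If $ab$ and $ca$ were both rigid, then comparing their positions in $abaca$ and $abca$ would show that $3$ divides $|a|$.
Hence $ab=10$ or $ca=10$.
In the first case, $a=1$, $b=0$ and $ca$ is rigid.
Since $ca$ follows $01$ in $abaca$, it always starts in phase $0$ and is always preceded by $1$.
But in $abca$ it is preceded by $0$.
In the second case, $a=0$, $c=1$ and $ab$ is rigid.
Since $ab$ is followed by $01$ in $abaca$, it is always followed by a letter of phase $1$, that is, by $0$.
But in $abca$ it is followed by $1$.
\end{proof}

\section{A pattern with quasi-polynomial growth}\label{S:quasi}

Ochem and Rosenfeld \cite{or-ternary} showed that the factors of recurrent words avoiding $\varphi$ are generated by applying $\sigma$ and $\tau$ in an arbitrary order.
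This gives two choices at each level of inflation, and so polynomially many words.
The pattern $q$ forbids the two fragments of $\varphi$ only when they appear separately and in the given order.
We show that this difference changes the type of growth.

\begin{theorem}\label{THM:quasi}
There are constants $C_1,C_2>0$ such that, over the binary alphabet and for all sufficiently large $n$,
\begin{equation*}
n^{C_1\log n}\leq p_{X_q}(n)\leq c_q(n)\leq n^{C_2\log n}.
\end{equation*}
In particular, the number of binary words that avoid $ABACADABCA$ has intermediate growth.
\end{theorem}

The non-zero elements of the free two-generated semigroup in the variety defined by $q=0$ are the non-empty binary words that avoid $q$.
So Theorem~\ref{THM:quasi} also provides a relatively free nil semigroup of growth $n^{\Theta(\log n)}$.
The first relatively free semigroups of intermediate growth were found by Shneerson \cite{shneerson}.

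We prove the lower bound in Section~\ref{SS:lower} and the upper bound in Section~\ref{SS:upper}.

\subsection{A random inflation rule}\label{SS:lower}

Applying $\rho$ twice to $v=v_1\cdots v_n$ gives
\begin{equation}\label{EQ:rho2}
\rho^2(v)=01\cdot0011\cdot01v_101\cdot0011\cdot01v_201\cdots0011\cdot01v_n01\cdot0011\cdot01.
\end{equation}

\begin{definition}
For $1\leq i\leq n$, let $\vartheta_i(v)$ be the word obtained from \eqref{EQ:rho2} by replacing the block $01v_i01$ with $0^51^5$.
Let $\vartheta(v)=\{\vartheta_i(v)\colon v_i=0\}$, and define $\vartheta^{j+1}(v)=\bigcup_{w\in\vartheta^j(v)}\vartheta(w)$.
\end{definition}

Thus $\vartheta$ is a set-valued inflation rule in which exactly one letter receives an exceptional image.
In \cite[Proposition~5.1]{mitchell}, each level of inflation contributes one choice from a fixed finite set, which leads to polynomial complexity.
Here, each level again contributes one choice, but the number of options is proportional to the length of the word.

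\begin{lemma}\label{LEM:defect}
If $v$ avoids $q$, then $\vartheta_i(v)$ avoids $q$ for every $i$.
\end{lemma}

\begin{proof}
Write $\rho^2(v)=w_-\cdot1v_i0\cdot w_+$ and $w=\vartheta_i(v)=w_-\cdot0^41^4\cdot w_+$, and call the displayed $0^41^4$ the \emph{core} of $w$.
Around the core, $w$ reads
\begin{equation*}
\cdots0011\,00000\,11111\,0011\cdots.
\end{equation*}
We claim that if $a,b,c$ are non-empty and $abaca$ and $abca$ have disjoint occurrences in $w$, in either order, then neither occurrence meets the core.
Given this, an instance of $q$ in $w$ yields one in $\rho^2(v)$, contradicting Lemma~\ref{LEM:rho}.

Call a word \emph{regular} if it is a factor of $\rho^2(y)$ for some $y$.
A regular word has no factor in \eqref{EQ:forbidden}.
Nor does it contain $00100100$, since this would require $000$ in $\rho(y)$.
A factor of $w$ that misses the core is regular.
One that meets the core and contains none of $000$, $111$, $1100$ is a factor of $100$, $0011$ or $110$, so it is regular too.
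Moreover, $000$ and $111$ appear in $w$ only inside the two runs of length five, and $1100$ appears exactly twice, in the contexts $0\cdot1100\cdot0$ and $1\cdot1100\cdot1$.
We deduce the following.
\begin{enumerate}[(i)]
\item Neither $0101$ nor $00100100$ is a factor of $w$.
\item A word with two disjoint occurrences in $w$ is regular or equal to $1100$.
\end{enumerate}
Reversal followed by complementation preserves regularity and the form of $w$, and preserves the form of the pair $abaca$, $abca$, with the roles of $b$ and $c$ exchanged.
We use this symmetry three times.
Suppose that the claim fails, and let $f$ be one of the two occurrences that meets the core.

\emph{Step 1: the words $a$, $ab$ and $ca$ are regular.}
By (ii) and symmetry, it suffices to exclude $ab=1100$.
In that case $a$ begins with $1$, and one of the two occurrences starts at the left-hand copy of $1100$, which is followed by $000$.
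This occurrence cannot be $abaca$, since $a$ does not begin with $0$.
So it is $abca$, and as $ca$ contains a $1$, it must begin with $000$.
This contradicts (ii).

\emph{Step 2: $f$ does not contain the central $01$ of the core.}
Suppose that it does.
Since $f$ begins and ends with $a$, it is not of the form $0^s1^t$.
By symmetry, we may therefore assume that it contains $10^51$.
A product of two regular words cannot contain $0^5$, so $f=ab\cdot a\cdot ca$ and the middle $a$ lies inside the run $0^5$.
Then $ca$ contains the first letter of the run $1^5$ and ends with $0$.
So it contains $1^5$, contrary to Step~1.

\emph{Step 3: the remaining case.}
By Step~2 and symmetry, we may assume that $f$ ends in the run $0^5$, at its second letter or later.
Its regular suffix $ca$ is then $100$ or $00$.

If $ca=100$, then $a\in\{0,00\}$ and this copy of $ca$ is preceded in $w$ by $001$.
Since $a$ ends with $0$, we must have $f=abca$.
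Hence $ab$ ends with $01$, and with $001$ if $a=00$.
It follows that $abaca$ ends with $010100$ or $00100100$, contradicting (i).

If $ca=00$, then $a=c=0$ and $abaca=ab\cdot000$, so the occurrence of $abaca$ ends inside the run $0^5$.
If it also starts there, then it is the whole run, and $abca=0000$ has no occurrence disjoint from it.
Otherwise, as it begins with $0$, it contains the unique occurrence of $01100$ in $w$.
But then $abca=ab\cdot00$ also contains $01100$, so again the two occurrences are not disjoint.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{THM:quasi}]
All words in $\vartheta^j(0)$ have the same length $\ell_j$, where $\ell_0=1$ and $\ell_{j+1}=9\ell_j+13$.
Hence $9^j\leq\ell_j<3\cdot9^j$.
For $j\geq1$, each of these words contains at least $\ell_{j-1}\geq9^{j-1}$ zeros, by \eqref{EQ:rho2}.
If $v_i=0$, then $\vartheta_i(v)$ determines both $i$ and $v$, because it contains $0^5$ only once.
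Therefore $\#\vartheta^{j+1}(0)\geq9^{j-1}\,\#\vartheta^j(0)$, and so
\begin{equation*}
\#\vartheta^J(0)\geq9^{(J-1)(J-2)/2}\qquad\text{for all }J\geq1.
\end{equation*}
Next, we check that these words lie in $\mc L(X_q)$.
By compactness, a word lies in $\mc L(X_q)$ if and only if it has arbitrarily long two-sided extensions that avoid $q$.
This holds for the word $0$, since every $\rho^t(0)$ avoids $q$.
It passes from $v$ to $\vartheta_i(v)$ by Lemma~\ref{LEM:defect}, since $\vartheta_{|z|+i}(zvz')$ extends $\vartheta_i(v)$ by $9|z|$ letters on the left and $9|z'|$ on the right.
Thus $p_{X_q}(n)\geq9^{(J-1)(J-2)/2}$ whenever $n\geq3\cdot9^J$, which gives the result.
\end{proof}

\subsection{Desubstitution and the upper bound}\label{SS:upper}

We first describe the bi-infinite words that avoid $\varphi$.
For recurrent words, the following was proved in \cite{or-ternary} with the help of a computer search.
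We need it without recurrence, and give a direct proof.

\begin{prop}\label{PROP:structure}
Every $x\in X_\varphi$ is a shift of $\sigma(y)$ or $\tau(y)$ for some $y\in X_\varphi$, and contains neither $000$ nor $111$.
\end{prop}

\begin{proof}
If $x$ has a factor $uzuuu$ or $uuuzu$, with $u$ and $z$ non-empty, then $\varphi$ occurs via $(A,B,C)=(u,z,u)$ or $(u,u,z)$.
Hence
\begin{equation}\label{EQ:cubes}
\text{if $u$ appears infinitely often in $x$, then $uuu$ does not appear in $x$.}
\end{equation}
In particular, $x$ is not periodic and, by Lemma~\ref{LEM:doubles}, both $00$ and $11$ appear infinitely often in both directions.
By \eqref{EQ:cubes}, $x$ contains neither $000$ nor $111$, so $1001$ and $0110$ appear infinitely often.
The triple $(0,1,1)$ and its complement now show that $x$ contains neither $01010$ nor $10101$.
Thus, the factor that runs from one occurrence of $00$ or $11$ to the next is one of
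\begin{equation*}
00100,\qquad11011,\qquad0011,\qquad001011,\qquad1100,\qquad110100.
\end{equation*}
The words $110100$ and $1100$ extend to $01101001$ and $011001$, which are the images of the two fragments under $(A,B,C)=(01,1,0)$.
So exactly one of $110100$ and $1100$ appears in $x$.
Taking complements, exactly one of $001011$ and $0011$ appears.

Suppose that $0011$ and $1100$ appear.
By \eqref{EQ:cubes}, $x$ contains neither $(100)^3$ nor $(011)^3$.
So $x$ is a concatenation of pieces taken alternately from $\{00,00100\}$ and $\{11,11011\}$.
A piece $00$ gives the factor $01100110$, and a piece $11011$ gives $0110110$.
These are the images of the fragments under $(0,110,11)$, so the two pieces cannot both be used.
Taking complements, the pieces $11$ and $00100$ cannot both be used.
Hence only one piece from each set is used, and $x$ is periodic, a contradiction.

Suppose that $001011$ and $110100$ appear.
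Then every $00$ is preceded by $01$ and followed by $10$, so $00100$ would extend to $(010)^3$.
This is impossible by \eqref{EQ:cubes}, as $110100$ appears infinitely often.
Similarly, $11011$ does not appear, and again $x$ is periodic.

If $0011$ and $110100$ appear, then $x$ contains neither $1100$ nor $0101$, since the latter would extend to $001011$.
So $x$ has no factor in \eqref{EQ:forbidden} and is a shift of some $\sigma(y)$.
The last case is complementary and gives $\tau(y)$.
In both cases $y\in X_\varphi$, because an occurrence of $\varphi$ in $y$ is mapped to one in $x$.
\end{proof}

\begin{lemma}\label{LEM:finite}
There are a constant $K$ and a finite set $H$ of triples of non-empty words with the following property.
Suppose that $|w|\geq K$ and that there is no $(a,b,c)\in H$ for which $w$ contains both $abaca$ and $abca$.
Then $w=z\,s(v)\,z'$, where $3\leq|zz'|\leq K$ and one of the following holds:
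\begin{itemize}
\item $s=\sigma$, and $w$ contains $01101001$ and $100110$;
\item $s=\tau$, and $w$ contains $10010110$ and $011001$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a word has \emph{type} $s\in\{\sigma,\tau\}$ if it is a factor of $s(y)$ for some $y\in X_\varphi$.
Any five consecutive letters of such a $y$ contain both $01$ and $10$.
A word of type $\sigma$ and length $20$ contains the images of six consecutive letters, and so contains $01\sigma(10)=01101001$ and $1\sigma(01)=1001101$.
It does not contain $011001$, by \eqref{EQ:forbidden}.
Taking complements, a word of type $\tau$ and length $20$ contains $10010110$ and $011001$.
In particular, no word of length $20$ has both types.

By compactness, there is a $K_0\geq2$ such that, if $\varphi$ has no occurrence in $w$ with $|abaca|\leq K_0$, then every factor of length $21$ at distance at least $K_0$ from both ends of $w$ belongs to $\mc L(X_\varphi)$.
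Let $H$ be the set of triples with $|abaca|\leq K_0$, and let $K=2K_0+21$.
Remove $K_0$ letters from each end of $w$.
By Proposition~\ref{PROP:structure}, each factor of length $21$ of the remaining word has a type.
Consecutive factors overlap in $20$ letters, so the type is the same for all of them.
If it is $\sigma$, then the remaining word has no factor in \eqref{EQ:forbidden}, so it consists of a $\sigma$-image and at most six further letters.
The case of $\tau$ is complementary.
\end{proof}

To apply Lemma~\ref{LEM:finite} to a word that avoids $q$, we must first cut the word into pieces.
If the pieces were then treated separately, their number would be multiplied by a constant at each level.
We keep them together, so that it increases only by a constant.

\begin{proof}[Proof of the upper bound in Theorem~\ref{THM:quasi}]
Call a word over $\{0,1,\diamond\}$ \emph{admissible} if it has no factor $abaca\,d\,abca$, where $a,b,c,d$ are non-empty and $a,b,c$ are binary.
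Let $\alpha(n,r)$ be the number of admissible words of length at most $n$ that contain $\diamond$ at most $r$ times.
Then $c_q(n)\leq\alpha(n,0)$.
Let $K$ and $H$ be as in Lemma~\ref{LEM:finite}, and set $h=\#H$.

Take a word $W$ counted by $\alpha(n,r)$.
For each $(a,b,c)\in H$ such that $abaca$ appears in $W$, mark the last position of its first occurrence, and also the next position if there is one.
There is no $abaca$ to the left of these marks and, by admissibility, no $abca$ to their right.
Mark every $\diamond$ as well.
The maximal unmarked intervals form at most $r+2h+1$ pieces, and Lemma~\ref{LEM:finite} applies to each piece of length at least $K$.

The substitution $s$ is the same for all of these long pieces.
Indeed, a piece with $s=\sigma$ before one with $s=\tau$ would place $01101001$ before $011001$, which violates admissibility for $(a,b,c)=(01,1,0)$.
The opposite order is excluded by the triple $(10,0,1)$.
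Therefore,
\begin{equation*}
W=z_0\,s(v_1)\,z_1\cdots s(v_k)\,z_k,
\end{equation*}
where $k\leq r+2h+1$, the words $z_1,\ldots,z_{k-1}$ are non-empty, and
\begin{equation*}
3k\leq|z_0\cdots z_k|\leq(K+1)(r+2h+1).
\end{equation*}
Let $W'=v_1\diamond v_2\diamond\cdots\diamond v_k$.
This word has length at most $n/3$ and contains $\diamond$ at most $r+2h$ times.
It is admissible, since a violation for $(a,b,c)$ in $W'$ gives one for $(s(a),s(b),s(c))$ in $W$.
We can recover $W$ from $W'$, $s$ and $(z_0,\ldots,z_k)$, and there are at most $C^{r+1}$ choices for the last two items, where $C$ is a constant.
Hence
\begin{equation*}
\alpha(n,r)\leq C^{r+1}\,\alpha(n/3,\,r+2h).
\end{equation*}
After $J=\lfloor\log_3n\rfloor+1$ applications, only the empty word remains.
We conclude that $c_q(n)\leq C^{hJ(J-1)+J}$, as required.
\end{proof}

\section{Formulas and uniformly recurrent words}\label{S:recurrent}

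The words constructed in Section~\ref{SS:lower} contain $0^5$ only once, and they do not avoid the formula $\varphi$.
In this section, we show that intermediate growth does not depend on either feature.

\begin{theorem}\label{THM:recurrent}
For every $\varepsilon>0$, there is a formula $\psi$, in which every variable appears more than once, such that, over the binary alphabet and for all sufficiently large $n$,
\begin{equation*}
\exp(n^{1-\varepsilon})\leq u_\psi(n)\leq c_\psi(n)\leq c_\pi(n)\leq\exp(o(n)),
\end{equation*}
where $\pi$ is the pattern associated with $\psi$.
\end{theorem}

The formulas are explicit.
For $M\geq1$, let $q_1,\ldots,q_M$ be copies of $q$ on disjoint sets of variables.
Using new variables $Y_0,\ldots,Y_M,U,V$, set $r_M=Y_0q_1Y_1\cdots q_MY_M$ and
\begin{equation*}
\psi_M=UUV\,.\,UVV\,.\,VUU\,.\,VVU\,.\,Ur_MU\,.\,Ur_MV\,.\,Vr_MU\,.\,Vr_MV.
\end{equation*}
Let $\pi_M$ be the associated pattern.
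Note that any word containing an instance of $r_M$ is itself an instance of $r_M$.

A factor $R$ of a binary word $x$ is \emph{strong bispecial} if $0R0$, $0R1$, $1R0$ and $1R1$ are all factors of $x$.
Such factors are the only source of super-linear complexity.
Indeed, Cassaigne's formula \cite{cassaigne} states that, for bi-infinite $x$,
\begin{equation}\label{EQ:cassaigne}
p_x(n+2)-2p_x(n+1)+p_x(n)=\sum_R\bigl(e(R)-e_-(R)-e_+(R)+1\bigr).
\end{equation}
The sum is over the factors of length $n$, and $e$, $e_-$ and $e_+$ count the two-sided, left and right extensions by letters.
Over two letters, a summand equals $1$ if $R$ is strong bispecial and is non-positive otherwise.
The formula $\psi_M$ is designed to keep strong bispecial factors scarce in each individual word, while allowing many random choices to be made once and then repeated.

\subsection{Zero entropy}

\begin{prop}\label{PROP:zero}
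For every $M$, the function $c_{\pi_M}$ is subexponential.
\end{prop}

\begin{proof}
Let $g(n)$ be the number of words of length $n$ that are not instances of $r_M$.
Given such a word, remove its first letter, and then repeatedly remove the shortest prefix that contains an instance of $q$, together with one further letter.
This cannot be done $M$ times.
So the word is a concatenation of at most $3M$ words that avoid $q$, and Theorem~\ref{THM:quasi} gives $g(n)\leq\exp(O((\log n)^2))$.

Let $x\in X_{\pi_M}$ be recurrent, so that $x$ avoids $\psi_M$.
We claim that no instance $R$ of $r_M$ is strong bispecial in $x$.
Suppose otherwise.
If $x$ contains a cube $uuu$, then by recurrence it contains $uR'u$ for some $R'$ that contains $R$, and $\psi_M$ occurs with $U=V=u$.
If $x$ is cube-free, then it contains $00$ and $11$ by Lemma~\ref{LEM:doubles}, and hence also $001$, $011$, $100$ and $110$.
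In this case, $\psi_M$ occurs with $U=0$ and $V=1$.
This proves the claim.

The right-hand side of \eqref{EQ:cassaigne} is therefore at most $g(n)$.
Summing twice shows that $p_x$ is subexponential, and the result follows from Lemma~\ref{LEM:entropy}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:recurrent}}

We will apply a randomly chosen substitution to the word given by the following lemma.
It is a colouring of the Fibonacci word, of the kind familiar from the theory of balanced sequences.

\begin{lemma}\label{LEM:base}
There is a uniformly recurrent square-free bi-infinite word $s$, over at most eight letters, in which every non-empty factor $v$ has at most three extensions $avb$ by letters $a$ and $b$.
\end{lemma}

\begin{proof}
Let $f_0f_1\cdots$ be the Fibonacci word.
It contains no fourth power \cite{karhumaki}, and it is balanced: the numbers of $1$s in two factors of equal length differ by at most one \cite[Chapter~2]{lothaire}.
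Consider the word whose $k$th letter is
\begin{equation*}
\bigl(f_k,\ k\bmod2,\ (f_0+\cdots+f_{k-1})\bmod2\bigr).
\end{equation*}
An extension of a non-empty factor is determined by the first coordinates of the two added letters.
By balance, the pairs $(0,0)$ and $(1,1)$ cannot both arise, so there are at most three extensions.

A square in this word projects to a square $uu$ in the Fibonacci word such that $|u|=2d$ is even and $u$ contains an even number $2t$ of $1$s.
For $0\leq i\leq3d$, let $S_i$ be the number of $1$s in the factor of length $d$ that starts $i$ letters into $uu$.
Then $S_i+S_{i+d}=2t$ for $0\leq i\leq2d$, so balance forces $S_i=t$ for all $i$.
Hence $uu$ has period $d$ and is a fourth power, which is impossible.
Finally, let $s$ be any element of a minimal subshift whose factors all appear in this word.
\end{proof}

Fix an integer $\kappa\geq1$, and set $m=2\kappa+2$ and $M=3m+1$.
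For a power of three $L\geq81$, let
\begin{equation*}
T=L^\kappa\qquad\text{and}\qquad N=27LT=3^j.
\end{equation*}
Note that $T\geq3m$.
Number the positions of $\sigma^j(0)$ from $0$ to $N-1$.
This word is a concatenation of copies of $\sigma^3(0)$ and $\sigma^3(1)$, so its positions $27i+5,\ldots,27i+15$ always read $11010\underline{0}10011$.
Changing the underlined letter, which is at position $27i+10$, gives
\begin{equation}\label{EQ:flip}
11010\underline{1}10011.
\end{equation}
For $y=(y_0,\ldots,y_{T-1})\in\{0,\ldots,L-1\}^T$, let $\Gamma(y)$ be obtained from $\sigma^j(0)$ by making this change at the positions $27(Lt+y_t)+10$, for $0\leq t<T$.
We call these positions \emph{defects} and the words $\Gamma(y)$ \emph{blocks}.

\begin{lemma}\label{LEM:blocks}
Let $w$ be a bi-infinite concatenation of blocks.
\begin{enumerate}[(i)]
\item The occurrences of $1100$ in $w$ start precisely at the defects.
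\item Every occurrence of an instance of $q$ in $w$ covers a defect.
\item The period of every cube in $w$ is divisible by $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Defects are at least $27$ positions apart, so (i) follows from \eqref{EQ:forbidden} and \eqref{EQ:flip}.
A factor that covers no defect is a factor of $\sigma^j(00)$, and hence of $\rho^j(00)$.
So (ii) follows from Lemma~\ref{LEM:rho}.

For (iii), index $w$ so that the blocks start at multiples of $N$, and consider a cube of period $d$.
By \eqref{EQ:forbidden} and \eqref{EQ:flip}, $w$ contains none of $000$, $111$, $010101$ and $101010$, so $d\geq3$.
Suppose that $3$ does not divide $d$.
Among the first $2d$ positions of the cube, there are two, $i$ and $i+3$, such that $\{i,i+d\}\equiv\{1,2\}$ modulo $3$.
Positions congruent to $2$ carry the letter $1$, and positions congruent to $1$ carry $0$ unless they are defects.
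Periodicity therefore requires two defects at distance $3$, which is impossible.
Hence $3$ divides $d$.
The positions of $w$ divisible by $3$ spell the periodic repetition of $\sigma^{j-1}(0)$, which thus contains a cube of period $d/3$.
Repeating the argument, now without defects, shows that $3^j$ divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:recurrent}]
Let $s$ be as in Lemma~\ref{LEM:base}.
For each letter $b$ of $s$, choose $y^b\in\{0,\ldots,L-1\}^T$ uniformly and independently.
The \emph{shape} at $(b,t)$, where $0\leq t\leq T-m$, is the list of the $m-1$ successive differences of $y^b_t,\ldots,y^b_{t+m-1}$.
Equivalently, it records the distances between $m$ consecutive defects of $\Gamma(y^b)$.
Call the choice \emph{good} if different pairs $(b,t)$ have different shapes.
Arrange all the entries $y^b_t$ in a single list.
The equality of two given shapes amounts to $m-1$ equations, each of which determines a different entry from earlier ones.
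So the choice fails to be good with probability at most
\begin{equation*}
\tfrac12(8T)^2L^{-(m-1)}=32/L<1/2.
\end{equation*}

Fix a good choice, and let $w$ be the image of $s$ under $b\mapsto\Gamma(y^b)$.
This word is uniformly recurrent, and different letters have different images.
By Lemma~\ref{LEM:blocks}(iii), a cube in $w$ has period $dN$ for some $d\geq1$.
It then contains $3d-1\geq2d$ consecutive blocks, which give a square in $s$.
Hence $w$ is cube-free.

We claim that $w$ avoids $\psi_M$.
Suppose that $\psi_M$ occurs, and let $u$ and $v$ be the images of $U$ and $V$.
If one of $u$ and $v$ were a prefix or suffix of the other, then the image of one of the first four fragments would contain a cube.
Let $R$ be the image of $r_M$, extended on the left by the longest common suffix of $u$ and $v$ and on the right by their longest common prefix.
The last four fragments show that $R$ is strong bispecial in $w$.

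Since $R$ contains $3m+1$ disjoint instances of $q$, parts (i) and (ii) of Lemma~\ref{LEM:blocks} show that it contains $1100$ at least $3m$ times.
Divide the first $3m$ copies into three groups of $m$ consecutive copies.
In any occurrence of $R$, they mark $3m\leq T$ consecutive defects, so at most one group is split between two blocks.
Given two occurrences of $R$, some group is therefore split in neither.
As the choice is good, this group corresponds to the same pair $(b,t)$ in both.
It follows that all occurrences of $R$ start at the same position modulo $N$.
Consequently, some group is split in no occurrence, and the block that contains it is always the image of the same letter.

Now take occurrences of $0R0$, $0R1$, $1R0$ and $1R1$, and shift $s$ in each case so that this block has index $0$.
We obtain four shifts of $s$ that agree at index $0$.
Their images agree on an interval $I$ that meets block $0$, and show all four pairs of letters at the two positions adjacent to $I$.
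Let $[i_-,i_+]$ be the largest interval containing $0$ on which the four shifts agree.
The images differ at the position just left of $I$, so this position lies in a block of index less than $i_-$.
Its index cannot be less than $i_--1$, since block $i_--1$ would then lie inside $I$ and the shifts would agree there too.
So it lies in block $i_--1$.
Similarly, the position just right of $I$ lies in block $i_++1$.
The four shifts must therefore show four different pairs of letters at the indices $i_--1$ and $i_++1$.
This contradicts Lemma~\ref{LEM:base} and proves the claim.

For a fixed letter $b$, the word $\Gamma(y^b)$ takes at least $L^T/2$ values as the choice ranges over the good ones.
Hence
\begin{equation*}
\log u_{\psi_M}(N)\geq\log(L^T/2)\geq T=(N/27)^{\kappa/(\kappa+1)}.
\end{equation*}
Successive values of $N$ have ratio $3^{\kappa+1}$ and $u_{\psi_M}$ is non-decreasing, so there is a $C>0$ such that $\log u_{\psi_M}(n)\geq Cn^{\kappa/(\kappa+1)}$ for all large $n$.
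Choosing $\kappa$ with $1/(\kappa+1)<\varepsilon$ gives the lower bound for $\psi=\psi_M$.
The upper bound is Proposition~\ref{PROP:zero}.
\end{proof}

\section{Larger alphabets}\label{S:alphabets}

The growth of a pattern depends on the alphabet, so the results above do not carry over directly to more letters.
However, if we do not insist on recurrence or on an exact order of growth, then any example of subexponential growth can serve as a background for sparse random choices.

\begin{theorem}\label{THM:alphabets}
Fix an alphabet of $k\geq2$ letters, and suppose that some pattern $\pi$ is avoided by an infinite word and has $c_\pi$ subexponential.
Then, for every $\varepsilon>0$, there is a pattern $\pi'$ such that $\exp(n^{1-\varepsilon})\leq c_{\pi'}(n)\leq\exp(o(n))$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Choose an integer $\kappa\geq1$ with $1/(\kappa+1)<\varepsilon$, and set $m=2\kappa+1$ and $d=|\pi|$.
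Let $r$ consist of $d(m+3)$ copies of $\pi$ on disjoint sets of variables, separated by distinct new variables.
Let $\pi'=rZr$, where $Z$ is also new.
A recurrent word that contains an instance of $\pi$ contains one of $\pi'$.
So every recurrent element of $X_{\pi'}$ avoids $\pi$, and $c_{\pi'}$ is subexponential by Lemma~\ref{LEM:entropy}.

Let $x$ be a right-infinite word that avoids $\pi$, and let $0$ be a letter other than its first.
Note that $0^d$ is not a factor of $x$.
Let $x(i)$ be the prefix of $x$ that ends at its $i$th non-zero letter, so that $|x(i)|\leq di$.
For $L\geq2$, $T=L^\kappa$ and $y\in\{1,\ldots,L\}^T$, set
\begin{equation*}
w_y=x(y_1)\,0^d\,x(y_2)\,0^d\cdots x(y_T)\,0^d\,x.
\end{equation*}
The displayed copies of $0^d$ are the only ones in $w_y$.
Every instance of $\pi$ in $w_y$ meets one of them, and each of them meets at most $d$ disjoint instances.
An instance of $r$ therefore meets at least $m+3$ of them and contains $m+1$ consecutive ones, so it determines $m$ consecutive entries of $y$.
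If no factor of length $m$ is repeated in $y$, then no instance of $r$ appears twice in $w_y$, and $w_y$ avoids $\pi'$.

A uniformly random $y$ has such a repetition with probability at most $\frac12T^2L^{-m}\leq\frac12$.
Since the prefix of $w_y$ of length $dT(L+1)$ determines $y$, we have $c_{\pi'}(n)\geq L^T/2$ for all $n\geq dT(L+1)$.
Taking $L$ as large as possible for a given $n$ yields $\log c_{\pi'}(n)\geq Cn^{\kappa/(\kappa+1)}$ for some $C>0$ and all large $n$.
\end{proof}

\begin{corollary}
For each $k\in\{2,3,4\}$, there is a pattern whose number of avoiding words over $k$ letters has intermediate growth.
\end{corollary}

\begin{proof}
The case $k=2$ is Theorem~\ref{THM:quasi}.
For $k=3$, Ochem and Rosenfeld \cite{or-ternary} proved that the formula $ABCAB.ABCBA.ACB.BAC$ is avoided by the fixed point of $0\mapsto012$, $1\mapsto02$, $2\mapsto1$, and that every recurrent ternary word avoiding it has the same factors as this fixed point, up to renaming the letters.
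The substitution is primitive, so these words have linear complexity.
By Lemma~\ref{LEM:entropy}, Theorem~\ref{THM:alphabets} applies to the associated pattern.
For $k=4$, it applies to $ABWBCXCAYBAZAC$, which Baker, McNulty and Taylor \cite{bmt} showed to be avoidable over four letters with polynomial growth.
\end{proof}

We do not settle the case $k\geq5$.
Theorem~\ref{THM:alphabets} reduces it to finding a single pattern that is avoidable over $k$ letters and whose subshift has zero topological entropy.

\end{document}
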